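\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{conj}[theo]{Conjecture}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ga}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}

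\title{Triangle curves in characteristic $p$ and finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H30, 14H37, 14G17, 20D06, 20H10.}

\begin{document}

\begin{abstract}
For every prime $p$ and every hyperbolic type prime to $p$, we construct triangle curves of that type in characteristic $p$ whose groups are classical groups over fields of characteristic $p$, of any prescribed large rank. We also show that every curve of genus at least two in characteristic $p$ has \'etale covers with groups of every Lie type. The proofs rest on a specialization theorem for representations of fundamental groups over $\F_q[[u]]$, and use Raynaud's theta divisor and theorems of Hrushovski and of Larsen and Pink.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{triangle curve} with group $\Ga$ is a smooth projective curve $C$ with a faithful action of a finite group $\Ga$, such that $C\to C/\Ga\cong\PP^1$ is tamely ramified with three branch points. The triple $(r,s,t)$ of branching indices is its \emph{type}, and it is \emph{hyperbolic} if $1/r+1/s+1/t<1$. Curves of type $(2,3,7)$ are called \emph{Hurwitz curves}. Free quotients of products of two hyperbolic triangle curves with the same group are the Beauville surfaces of Catanese \cite{Cat}.

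Over $\mathbb{C}$, the groups which occur for a given type are the finite quotients of the triangle group $\Delta(r,s,t)$ in which the generators keep their orders. Almost all alternating groups are such quotients \cite{Ev,LS}. Garion and Penegini \cite{GP} strengthened this to Beauville structures of prescribed types, and conjectured the same for classical groups of large rank. For Hurwitz curves, many classical groups of large rank were realized in \cite{LTW}. Larsen, Lubotzky and Marion \cite{LLM} used deformation theory to show that, for most types, a triangle group has infinitely many simple quotients of a given Lie type.

In characteristic $p$ there is no Riemann Existence Theorem. Every triangle curve lifts to characteristic zero, and the complex curves with $p\nmid|\Ga|$ have good reduction \cite{SGA1}. Beyond this, the existence of a curve cannot be read off from a generating triple. The good reduction criterion of Raynaud \cite{R2} concerns groups whose order is divisible by $p$ only once, and the method of patching needs branch points that can move. Groups of Lie type in characteristic $p$ lie at the opposite extreme from these results, since their Sylow $p$-subgroups have order roughly $|\Ga|^{1/2}$. In this paper we show that such groups do occur, for every type and in every large rank.

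Throughout, $p$ is a prime and $k=\overline{\F}_p$.

\begin{defin}
Let $G$ be a simple algebraic group over $k$, with adjoint group $G_{\ad}$. A finite group $\Ga$ is \emph{of type $G$} if there is a Frobenius map $F$ of $G_{\ad}$, possibly twisted, such that the commutator subgroup $\Sigma$ of $G_{\ad}^F$ is simple and $\Sigma\le \Ga\le G_{\ad}^F$.
\end{defin}

Our main results are as follows.

\begin{theo}\label{thm.triangle}
For every hyperbolic type $(r,s,t)$ there is an integer $n_0$ with the following property. Let $p\nmid rst$, let $n\ge n_0$, and let $G$ be one of $\SL_n$, $\Sp_{2n}$, $\SO_{2n+1}$, $\SO_{2n}$. Then infinitely many groups of type $G$ are groups of triangle curves of type $(r,s,t)$ over $k$. These groups can be taken to be simple, except possibly when $G$ is orthogonal and at least two of $r,s,t$ are even.
\end{theo}

There is no restriction on the size of $p$, and $n_0$ does not depend on $p$. For the Hurwitz type we obtain the following.

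\begin{cor}\label{cor.hurwitz}
Let $p\ne2,3,7$ and $n\ge 57120$. For infinitely many powers $q$ of $p$ there is a Hurwitz curve over $k$ with group $\PSp_{2n}(q)$. The same holds with ``$\PSL_n(q)$ or $\PSU_n(q)$'' in place of $\PSp_{2n}(q)$. These curves lift to Hurwitz curves in characteristic zero with good reduction at a place above $p$.
\end{cor}

For unramified covers the method needs no assumption on the rank, and it includes the exceptional groups.

\begin{theo}\label{thm.curves}
Let $C$ be any smooth projective curve of genus at least two over an algebraically closed field of characteristic $p$, and let $G$ be any simple algebraic group over $k$. Then infinitely many groups of type $G$ are Galois groups of connected \'etale covers of $C$.
\end{theo}

Both theorems are proved in Section~\ref{sect.main}. They are deduced from a statement about fundamental groups in any dimension. Here, and from now on, $G$ is given its split form over $\F_p$.

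\begin{theo}\label{thm.spec}
Let $X$ be a connected smooth projective variety over $k$, and let $G$ be a simple algebraic group. If $\pi_1(X)$ has a continuous representation in $G(\F_q[[u]])$ with Zariski dense image, then infinitely many groups of type $G$ are quotients of $\pi_1(X)$.
\end{theo}

The variable $u$ cannot be specialized to a non-zero element of $k$, and the statement is false for general profinite groups. So it restricts the groups which can be fundamental groups.

\begin{cor}\label{cor.obstruction}
No open subgroup of $G(\F_q[[u]])$ is the \'etale fundamental group of a smooth projective variety over $k$.
\end{cor}

Our method does not control the field of the finite groups that it produces, nor whether they are twisted. For this reason we do not obtain the same group for two different types, and \emph{we do not construct Beauville surfaces in characteristic $p$}. The statement which is left open is formulated in Section~\ref{sect.conj}.

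Section~\ref{sect.geom} contains the geometrical background, and Section~\ref{sect.simple} contains the proofs.

\begin{rem}
Several ideas used below come from earlier work. Deforming a finite representation to a Zariski dense one is the strategy of \cite{LLM} in characteristic zero. The relation between Frobenius periodic bundles and \'etale covers is due to Lange and Stuhler \cite{LSt}. Hrushovski's theorem was used to find periodic bundles by Ducrohet and Mehta \cite{DM} on general curves, and by Esnault and Mehta \cite{EM} in their proof of Gieseker's conjecture. The proof of Theorem~\ref{thm.spec} follows the pattern of \cite{EM}, and adds control of the monodromy group. Embedding problems with $p$-group kernel for projective curves were studied by Pacheco and Stevenson \cite{PS}. Recently Luo and Xu \cite{LX} constructed a particular projective curve over $\F_p$ with \'etale $\PSL_2(p^e)$-covers for all $e\ge4$.
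\end{rem}

\section{Geometrical Background on Covers and Bundles}\label{sect.geom}

Let $X$ be a connected smooth projective variety over $k$ with a base point $x_0$, and let $H$ be a finite group acting on $X$. We write $\pi=\pi(X,H)$ for the \'etale fundamental group of the quotient stack $[X/H]$. It is an extension
\[
1\to\pi_1(X)\to\pi\to H\to1 .
\]
An open normal subgroup $\pi'$ of $\pi$ contained in $\pi_1(X)$ corresponds to a connected \'etale cover $X'\to X$, on which $\pi/\pi'$ acts.

Suppose that $X$ is a triangle curve of type $(r,s,t)$ with group $H$. Then $\pi$ is the quotient of the tame fundamental group of $\PP^1\setminus\{0,1,\infty\}$ which bounds the ramification by $r,s,t$. It is topologically generated by inertia elements $x,y,z$ of orders $r,s,t$ with $xyz=1$ (see \cite[Exp.~XIII]{SGA1}). A finite quotient of $\pi$ in which $x,y,z$ keep their orders is the group of a triangle curve of type $(r,s,t)$.

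We need one such curve to start from.

\begin{lem}\label{lem.start}
Let $(r,s,t)$ be hyperbolic. For every $p\nmid rst$ there is a non-hyperelliptic triangle curve $Y$ of this type over $k$, whose group $H$ has order bounded independently of $p$.
\end{lem}

\begin{proof}
Fix a complex triangle curve of this type. It has good reduction for all $p$ not dividing the order of its group.

For each of the finitely many remaining $p$, choose a prime $\lambda\nmid 2prst$ and roots of unity $a,b,c\in\overline{\mathbb{Q}}_\lambda$ of orders $r,s,t$. If $a^{\pm1}b^{\pm1}c^{\pm1}=1$ for some choice of signs, there is a Kummer cover of type $(r,s,t)$. Otherwise choose a root of unity $w$ of order prime to $p$ with $w^2abc=1$. The sets $\{1,a\}$ and $\{w^{-1},(wc)^{-1}\}$ are then disjoint. By \cite[Theorem 8.4.2]{Ka} there is a tame hypergeometric sheaf of rank two whose local monodromies have eigenvalues $(1,a)$, $(1,b)$ and $(w,wc)$. Reduce a stable lattice modulo the maximal ideal and pass to $\PGL_2$. This gives a triangle curve of type $(r,s,t)$.

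The curves obtained have genus at least two. Replace each of them by its maximal abelian \'etale cover of exponent $e$, where $e\in\{3,5\}$ is different from $p$. This is a triangle curve of the same type. It is not hyperelliptic, since its automorphism group contains $(\mathbb{Z}/e)^2$ and $\PGL_2(k)$ does not.
\end{proof}

\begin{lem}\label{lem.lift}
Let $Y$ be a curve on which $H$ acts with stabilizers of order prime to $p$. If $A\to B$ is a surjection of profinite groups with pro-$p$ kernel, then every continuous homomorphism $\pi(Y,H)\to B$ lifts to $A$.
\end{lem}

\begin{proof}
A Sylow $p$-subgroup $H_p$ of $H$ acts freely on $Y$. Hence $\pi(Y,H)$ contains the fundamental group of the projective curve $Y/H_p$ with index prime to $p$. The latter group has $p$-cohomological dimension at most one, because the second \'etale cohomology of a curve with $p$-torsion coefficients vanishes (see \cite{PS}). So the same holds for $\pi(Y,H)$, and we apply \cite[I.3.4, Proposition 16]{Se}.
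\end{proof}

We return to a general $X$. By a \emph{bundle} we mean an $H$-equivariant principal $G$-bundle. If $P$ is a bundle and $W$ is a representation of $G$, we write $W(P)$ for the associated vector bundle. A subspace of a fibre of $W(P)$ is called \emph{$G$-invariant} if it is so in one, and hence in every, trivialization of that fibre of $P$.

Let $R$ be a $k$-algebra and let $\rho:\pi\to G(R)$ have open kernel. The trivial bundle on a sufficiently large cover $X'_R$, with $\pi$ acting through $\rho$, descends to a bundle $P(\rho)$ on $X_R$, trivialized at $x_0$.

Now let $R=k[[v]]$, and suppose that $\rho$ has open kernel modulo each $v^j$. We obtain a compatible system of bundles over the rings $R/v^j$. By Grothendieck's existence theorem, applied to the associated vector bundles, it comes from a bundle on $X_R$. We denote this bundle by $P(\rho)$ as well.

Fix an $H$-invariant ample line bundle on $X$. We call a coherent sheaf of rank $d$ \emph{balanced} if it has the Hilbert polynomial of $\OO_X^{d}$. By the Riemann--Roch Theorem, a sheaf is balanced if and only if its pull-back to a finite \'etale cover is balanced. In particular, vector bundles which become trivial on such a cover are balanced.

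\begin{lem}\label{lem.sub}
Let $\rho:\pi\to G(k[[v]])$ be as above, and let $U$ be a balanced $H$-invariant subbundle of $W(P(\rho))$ over $k((v))$. Then the fibre of $U$ at $x_0$ is a $\rho(\pi)$-invariant subspace of $W\otimes k((v))$.
\end{lem}

\begin{proof}
Put $R=k[[v]]$. There is a unique extension of $U$ to a subsheaf $\mathcal U\subset W(P(\rho))$ on $X_R$ whose quotient is flat over $R$, and it is $H$-invariant. Its closed fibre $U_0$ is a balanced subsheaf, of rank $d$ say. Let $X_j\to X$ be a connected \'etale cover, Galois over $[X/H]$, which trivializes $\rho$ modulo $v^j$.

On $X_1$ the sheaf $U_0$ is a subsheaf of $W\otimes\OO$. Some coordinate projection embeds it in $\OO^d$. This embedding is an isomorphism, since the Hilbert polynomials agree. So $U_0$ becomes a constant subbundle on $X_1$. By flatness, $\mathcal U$ is a subbundle.

Modulo $v^j$, the subbundle $\mathcal U$ defines a morphism from $X_j\times\Spec R/v^j$ to a Grassmannian of $W$, which is constant on the closed fibre. This morphism factors through an affine open set. Since $H^0(X_j,\OO)=k$, it is given by a single direct summand of $W\otimes R/v^j$. The morphism is equivariant for $\pi$, so this summand is $\rho(\pi)$-invariant. It is the fibre of $\mathcal U$ at $x_0$ modulo $v^j$, and $j$ is arbitrary.
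\end{proof}

\section{Covers with Finite Simple Groups of Lie Type}\label{sect.simple}

\subsection{Specialization of Representations}

In this section we prove Theorem~\ref{thm.spec}, in the equivariant form needed for triangle curves.

\subsubsection{Theoretical Background -- Theorems of Hrushovski and of Larsen and Pink}

\begin{theo}[\cite{Hr}, {\cite[Theorem 0.1]{Va}}]\label{thm.Hr}
Let $S$ and $Z$ be irreducible varieties over $k$, and let $c_1,c_2:Z\to S$ be dominant morphisms. Assume that $S$ is defined over $\F_q$, with Frobenius morphism $\Fr$. Then for every sufficiently large $m$ there is a point $\zeta\in Z(k)$ with $c_2(\zeta)=\Fr^m(c_1(\zeta))$.
\end{theo}

\begin{theo}[{\cite[Theorems 0.5 and 0.6]{LP}}]\label{thm.LP}
The group $G_{\ad}$ has a finite-dimensional representation $W_0$ with the following property. If $\Ga\subset G_{\ad}(k)$ is a finite subgroup and every $\Ga$-invariant subspace of $W_0$ is $G_{\ad}$-invariant, then $\Ga$ is of type $G$.
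\end{theo}

\subsubsection{The Specialization Theorem}

An \emph{inertia element} of $\pi(X,H)$ is an element of the stabilizer of a point of the universal pro-\'etale cover of $X$.

\begin{theo}\label{thm.spec.eq}
Let $\pi=\pi(X,H)$, and let $\rho:\pi\to G(\F_q[[u]])$ be a continuous homomorphism with Zariski dense image. Then there are continuous homomorphisms $\rho':\pi\to G(k)$ whose images in $G_{\ad}(k)$ are finite groups of type $G$, of arbitrarily large order. Moreover, if $x$ is an inertia element of order prime to $p$, then $\rho'(x)$ and $\rho(x)$ have the same eigenvalues, with multiplicities, in every representation of $G$.
\end{theo}

\begin{proof}
Let $W=W_0\oplus W_1$, where $W_0$ is as in Theorem~\ref{thm.LP} and $W_1$ is an irreducible representation of $G_{\ad}$ of large dimension. We shall find $\rho'$ such that every $\rho'(\pi)$-invariant subspace of $W$ is $G$-invariant. The image of $\rho'$ in $G_{\ad}(k)$ is then of type $G$. It is irreducible on $W_1$, so its order is at least $\dim W_1$.

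\smallskip
{\bf Step 1:} A functional equation.

We may replace $q$ by a power. So assume that $X=X_0\otimes_{\F_q}k$, and that the action of $H$ is defined over $\F_q$. Let $\phi$ be the $q$-power Frobenius of $X_0$, extended linearly to any base change of $X_0$. Let $\tau$ be the automorphism $c\mapsto c^q$ of $k$. Let $\sigma$ be the automorphism of $k[[u]]$, and of $K=k((u))$, which applies $\tau$ to each coefficient. These automorphisms act on base changes of $X_0$, and commute with $\phi$.

Put $P=P(\rho)$. On
\[
X_0\otimes_{\F_q}k[u]/u^j=X\otimes_{\F_q}\F_q[u]/u^j ,
\]
the composite of $\phi$ and $\sigma$ is the absolute $q$-power Frobenius of $X$ tensored with the identity. The absolute Frobenius acts on every \'etale cover of $X$ and commutes with $\pi$, and $\rho$ has coefficients in $\F_q[[u]]$. We therefore have compatible isomorphisms modulo every $u^j$, and hence an isomorphism
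\begin{equation}\label{eq.fe}
\phi^*\sigma^*P\cong P .
\end{equation}
This remains true when $q$, $\phi$, $\tau$, $\sigma$ are replaced by their $a$-th powers, for any $a\geq1$.

\smallskip
{\bf Step 2:} A correspondence.

The bundle $P_K$ is defined over a finitely generated $k$-subalgebra $A\subset K$. After replacing $q$ by a power, we may assume that $A=A_0\otimes_{\F_q}k$ and that the bundle is defined over $A_0$. Thus we have a family of bundles $P_s$, parametrized by the irreducible variety $S=\Spec A$, and both $S$ and the family are defined over $\F_q$.

There are two homomorphisms of $k$-algebras $A\to K$: the inclusion $i_1$, and the map $i_2(a_0\otimes c)=\sigma(a_0)c$. The second is injective, because it equals $\sigma\circ(1\otimes\tau^{-1})$. The family pulls back to $P_K$ along $i_1$, and to $\sigma^*P_K$ along $i_2$.

Choose a finitely generated $k$-subalgebra $B\subset K$ which contains $i_1(A)$ and $i_2(A)$, and over which \eqref{eq.fe} is defined. Then $Z=\Spec B$ is irreducible, the induced maps $c_1,c_2:Z\to S$ are dominant, and
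\begin{equation}\label{eq.corr}
\phi^*P_{c_2(\zeta)}\cong P_{c_1(\zeta)}\qquad\text{for all }\zeta\in Z(k).
\end{equation}

\smallskip
{\bf Step 3:} A dense open condition.

Call a geometric point $s$ of $S$ \emph{exceptional} if $W(P_s)$ has a balanced $H$-invariant subbundle whose fibre at $x_0$ is not $G$-invariant. Such subbundles form locally closed subsets of finitely many relative Quot schemes, one for each rank. Hence the exceptional points form a constructible subset of $S$.

Suppose that this subset contains the generic point. Then such a subbundle of $W(P)$ exists over a finite extension $k((v))$ of $K$. By Lemma~\ref{lem.sub}, its fibre at $x_0$ is $\rho(\pi)$-invariant. Since $\rho(\pi)$ is Zariski dense, the fibre is $G$-invariant, a contradiction. So there is a dense open set $S'\subset S$ without exceptional points.

\smallskip
{\bf Step 4:} A periodic member.

Apply Theorem~\ref{thm.Hr} to $c_1^{-1}(S')$. By \eqref{eq.corr}, we find $s\in S'(k)$ and $m\geq1$ with
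\[
\phi^*(\tau^m)^*P_s\cong\phi^*P_{\Fr^m(s)}\cong P_s .
\]
The point $s$ is defined over some $\F_{q^e}$, so $(\tau^e)^*P_s\cong P_s$. Iterating the displayed isomorphism $e$ times gives $(\phi^e)^*P_s\cong P_s$. Hence $P_s$ is isomorphic to its pull-back under the absolute $q^e$-power Frobenius of $X$.

Such an isomorphism turns the Frobenius morphism of $P_s$ into an endomorphism of $P_s$ over $X$. By Lang's theorem, its fixed locus is an $H$-equivariant \'etale $G(\F_{q^e})$-torsor, from which $P_s$ is induced (compare \cite{LSt}). Thus $P_s\cong P(\rho')$ for a continuous homomorphism $\rho':\pi\to G(\F_{q^e})$.

\smallskip
{\bf Step 5:} The monodromy.

A $\rho'(\pi)$-invariant subspace of $W$ gives a balanced $H$-invariant subbundle of $W(P_s)$, having this subspace as its fibre at $x_0$. Since $s$ is not exceptional, the subspace is $G$-invariant, as required.

Finally, the eigenvalues of an inertia element are those of an element of $H$ on the fibre of an associated vector bundle at one of its fixed points. If the order is prime to $p$, their multiplicities are constant in a connected family. So they agree for $P_s$ and $P_K$.
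\end{proof}

Theorem~\ref{thm.spec} is the case $H=1$.

\begin{proof}[Proof of Corollary~\ref{cor.obstruction}]
An open subgroup of $G(\F_q[[u]])$ is Zariski dense. It has an open normal pro-$p$ subgroup, so the non-abelian composition factors of its finite quotients have bounded order. By Theorem~\ref{thm.spec} it is not a fundamental group.
\end{proof}

\subsection{Zariski Dense Representations of Curves}

In this section $Y$ is a curve of genus $g\ge2$ over $k$, with Jacobian $J$, on which $H$ acts with stabilizers of order prime to $p$. We put $\pi=\pi(Y,H)$ and $\pi_Y=\pi_1(Y)$.

\subsubsection{Theoretical Background -- Raynaud's Theta Divisor}

\begin{theo}[{\cite[Th\'eor\`eme 4.1.1]{R1}}]\label{thm.theta}
There is an effective divisor $\Theta\subset J$ such that the Frobenius map $H^1(Y,L)\to H^1(Y,L^p)$ is bijective for every $L\in J(k)\setminus\Theta$.
\end{theo}

Let $\ell\ne p$ be a prime, and put $\F_q=\F_p(\mu_\ell)$. We identify $\Hom(\pi_Y,\mu_\ell)$ with $J[\ell]$. For a character $\chi$ in this group, let $M_\chi$ be $\F_q$ with $\pi_Y$ acting through $\chi$. If $\chi\ne1$, this is a simple $\F_p[\pi_Y]$-module, and $M_\chi\cong M_{\chi'}$ if and only if $\chi'=\chi^{p^j}$ for some $j$.

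Call $\chi$ \emph{good} if $\chi\ne1$ and $H^1(\pi_Y,M_\chi)\ne0$. The next lemma is contained in the argument of \cite[\S4.3]{R1}. We recall the proof.

\begin{lem}\label{lem.good}
The proportion of characters in $J[\ell]$ which are not good is $O(1/\ell)$ as $\ell\to\infty$.
\end{lem}

\begin{proof}
Fix a very ample class $D$ on $J$. General members $D_1,\dots,D_{g-1}$ of $|D|$ passing through $0$ cut the image $[\ell](\Theta)$ in a finite set. So the divisors $[\ell]^*D_i$ cut $\Theta$ in a finite set, which contains $\Theta\cap J[\ell]$. Hence
\[
|\Theta\cap J[\ell]|\le\ell^{2g-2}\,(D^{g-1}\cdot\Theta).
\]
Since $|J[\ell]|=\ell^{2g}$, all but a proportion $O(1/\ell)$ of the characters $\chi$ are non-trivial and have no non-trivial power in $\Theta$.

For such a $\chi$, the bundle $M_\chi\otimes_{\F_p}\OO_Y$ is a sum of $f=[\F_q:\F_p]$ line bundles corresponding to non-trivial powers of $\chi$. Its $H^0$ vanishes, its $H^1$ has dimension $f(g-1)$, and Frobenius acts bijectively on $H^1$ by Theorem~\ref{thm.theta}. The Artin--Schreier sequence gives $\dim_{\F_p}H^1(\pi_Y,M_\chi)=f(g-1)>0$.
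\end{proof}

We shall always take $\ell\equiv-1\pmod{8p}$. By quadratic reciprocity, $p$ is then a square modulo $\ell$ while $-1$ is not. Therefore
\begin{equation}\label{eq.inverse}
M_\chi\not\cong M_{\chi^{-1}}\qquad\text{for }\chi\ne1 .
\end{equation}

\subsubsection{Deformations of Monomial Representations}

Let $T$ be a split maximal torus of $G$, and let $x_\al$ denote the root homomorphisms. Let $\bar\rho:\pi\to N_G(T)(\F_q)$ be a continuous homomorphism with $\bar\rho(\pi_Y)\subset T[\ell]$. Then $\pi$ permutes the roots, and each root $\al$ gives a character $\chi_\al=\al\circ\bar\rho$ of $\pi_Y$. Write $M_\al=M_{\chi_\al}$.

\begin{prop}\label{prop.deform}
Suppose that there is a $\pi$-stable set of roots $R=-R$ such that:
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item the stabilizer in $\pi$ of each $\al\in R$ is $\pi_Y$;
\item every root is conjugate to an element of $R$ under the group generated by the reflections in the elements of $R$;
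\item the characters $\chi_\al$, $\al\in R$, are good, and the modules $M_\al$ are pairwise non-isomorphic.
\end{enumerate}
Then $\bar\rho$ lifts to a continuous homomorphism $\rho:\pi\to G(\F_q[[u]])$ with Zariski dense image.
\end{prop}

\begin{proof}
Let $Q$ be the closed subgroup of $G(\F_q[[u]])$ generated by the groups $x_\al(u\F_q)$ for $\al\in R$. It lies in the first congruence subgroup, so it is a pro-$p$ group. It is normalized by $E=\bar\rho(\pi)$.

Reduction modulo $u^2$ maps $Q$ onto the sum of root spaces $M=\bigoplus_{\al\in R}M_\al$ in the Lie algebra of $G$. On the other hand, $Q$ is generated by $|R|$ elementary abelian groups of order $q$. Hence $M$ is the Frattini quotient of $Q$.

By (i), the $\pi$-module $M$ is the direct sum of the modules $\Ind_{\pi_Y}^{\pi}M_\al$, where $\al$ runs over representatives of the orbits on $R$. By Shapiro's Lemma and (iii), there is a cocycle $c:\pi\to M$ whose restriction to $\pi_Y$ has a non-zero component in $H^1(\pi_Y,M_\al)$ for each representative $\al$. The restricted class is $\pi$-invariant, so this holds for every $\al\in R$.

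Put $N=\pi_Y\cap\ker\bar\rho$. Since $\pi_Y/N$ is an $\ell$-group, each of these components remains non-zero on $N$. Thus $c(N)$ is a $\pi_Y$-submodule of $M$ with non-zero projection to every $M_\al$. These modules are simple and pairwise non-isomorphic, so $c(N)=M$.

By Lemma~\ref{lem.lift}, the homomorphism $(c,\bar\rho):\pi\to M\rtimes E$ lifts to
\[
\rho:\pi\to Q\rtimes E\subset G(\F_q[[u]]).
\]
The closed subgroup $\rho(N)$ of $Q$ maps onto the Frattini quotient, so it equals $Q$.

It remains to show that $Q$ is Zariski dense. For $\al\in R$, let $G_\al$ be the subgroup generated by the root groups of $\al$ and $-\al$. Consider the image in $\PGL_2$ of the group generated by $x_\al(u\F_q)$ and $x_{-\al}(u\F_q)$. It is infinite, since in $\SL_2$ the product of the two elementary matrices with entry $u$ has transcendental trace $2+u^2$. It fixes no point of $\PP^1$. It does not normalize a maximal torus, since it contains a unipotent subgroup of order $q>2$. Hence it is Zariski dense in $\PGL_2$.

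So the Zariski closure of $Q$ contains $G_\al$ for every $\al\in R$. In particular it contains representatives of the corresponding reflections. By (ii) it contains every root group, and therefore equals $G$.
\end{proof}

\subsection{Covers of Curves and Triangle Curves}\label{sect.main}

\subsubsection{\'Etale Covers}

\begin{proof}[Proof of Theorem~\ref{thm.curves}]
The curve $C$ has a smooth specialization $Y$ over $k$, and $\pi_1(C)$ maps onto $\pi_1(Y)$ by \cite[Exp.~X]{SGA1}. So we may work with $Y$, taking $H=1$ and $G=G_{\ad}$.

Let $R$ consist of the simple roots and their negatives. The simple roots form a basis of the character lattice of $T$. Hence any choice of characters $\chi_\al\in J[\ell]$, one for each simple root, defines a homomorphism $\bar\rho:\pi_Y\to T[\ell]$.

Choose these characters independently and uniformly at random. By Lemma~\ref{lem.good}, with probability $1-O(1/\ell)$ they and their inverses are good, and no two of them generate the same subgroup. In view of \eqref{eq.inverse}, the hypotheses of Proposition~\ref{prop.deform} hold for some choice once $\ell$ is large. Theorem~\ref{thm.spec.eq} completes the proof.
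\end{proof}

\subsubsection{Triangle Curves with Classical Groups}

\begin{proof}[Proof of Theorem~\ref{thm.triangle}]
Let $Y$ and $H$ be given by Lemma~\ref{lem.start}. We prove the theorem for all
\begin{equation}\label{eq.n0}
n\ge 2|H|\,(|H|+2),
\end{equation}
which suffices because $|H|$ is bounded independently of $p$. Write
\[
n=m|H|+a,\qquad m\text{ even},\quad 1\le a\le2|H| .
\]
Then $a<m$. Let $\ell\equiv-1\pmod{8p}$ be a large prime, not dividing $|H|$.

\smallskip
{\bf Step 1:} The finite representation.

Given characters $\xi_1,\dots,\xi_m\in J[\ell]$, put
\[
\bar\rho=\bigoplus_{i=1}^m\Ind_{\pi_Y}^{\pi}\xi_i\ \oplus\ \mathbf 1^{\oplus a}.
\]
This is a monomial representation of degree $n$ over $\F_q$. The determinant of $\Ind\,\xi_i$ is the product of the sign of the regular permutation representation of $H$ and a character of order dividing $\ell$. The latter character is trivial, because the abelianization of $\pi$ is killed by $rst$. Since $m$ is even, $\bar\rho$ takes values in $\SL_n$.

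If $G$ is symplectic or orthogonal, embed $\SL_n$ in $G$ in the standard way, acting on two dual isotropic subspaces of dimension $n$. In all cases $\bar\rho$ takes values in the normalizer of the diagonal torus $T$.

Denote the $n$ weights of $T$ on the monomial basis by $\ep_{i,h}$, for $1\le i\le m$ and $h\in H$, and $\eta_j$, for $1\le j\le a$. The group $\pi$ fixes each $\eta_j$, and permutes the $\ep_{i,h}$ by left multiplication on $h$. On the basis vector of weight $\ep_{i,h}$, the group $\pi_Y$ acts by the conjugate character ${}^h\xi_i$. On the remaining basis vectors it acts trivially.

\smallskip
{\bf Step 2:} The set of roots.

Let $R$ consist of the following roots and their negatives, where $h$ runs over $H$:
\[
\ep_{i,h}-\ep_{i+1,h}\quad(1\le i<m),\qquad\quad
\ep_{j,h}-\eta_j\quad(1\le j\le a),
\]
together with
\[
\begin{cases}
2\ep_{m,h}&\text{if }G=\Sp_{2n},\\
\ep_{m,h}&\text{if }G=\SO_{2n+1},\\
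\ep_{m,h}+\eta_1&\text{if }G=\SO_{2n}.
\end{cases}
\]
The group $H$ acts freely on $R$, which gives condition (i) of Proposition~\ref{prop.deform}.

The roots in the first two families are the edges of a graph on the $n$ weights. This graph is connected, since $\eta_1$ is joined to every $\ep_{1,h}$. So their reflections generate the symmetric group $S_n$. With the last family they generate the Weyl group of $G$, and $R$ contains roots of every length. This gives condition (ii).

\smallskip
{\bf Step 3:} The choice of characters.

Choose $\xi_1,\dots,\xi_m$ independently and uniformly at random. Each $\chi_\al$ with $\al\in R$ is then uniformly distributed in $J[\ell]$. By Lemma~\ref{lem.good}, all of them are good with probability $1-O(1/\ell)$.

Let $\al,\be\in R$ with $\be\ne\pm\al$. We claim that $\chi_\al$ and $\chi_\be$ generate the same subgroup with probability $O(1/\ell)$.

Suppose first that $\be$ does not lie in the $H$-orbit of $\al$ or of $-\al$. The sets of indices of the characters $\xi_i$ which occur in $\chi_\al$ and $\chi_\be$ are then different: they are of the form $\{i,i+1\}$, or $\{j\}$ with $j\le a<m$, or $\{m\}$. So one of the two characters involves a $\xi_i$ which the other does not. The two characters are therefore independent, and the claim follows.

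Suppose next that $\be=\pm h\al$ with $h\ne1$. Then $\chi_\be$ is ${}^h\chi_\al$ or its inverse, and we must show that $\chi_\al$ is rarely an eigenvector of $h$ on $J[\ell]$. The element $h$ does not act as a scalar. Indeed, it preserves the Weil pairing, so the scalar would be $\pm1$. The value $1$ is excluded because $H$ acts faithfully on $J[\ell]$. The value $-1$ would make $h$ an involution with rational quotient, whereas $Y$ is not hyperelliptic. Thus the eigenvectors of $h$ lie in at most $|H|$ proper subspaces, and the claim follows again.

The size of $R$ does not depend on $\ell$. Using \eqref{eq.inverse} for the pairs $\be=-\al$, we see that condition (iii) holds for some choice of the $\xi_i$ once $\ell$ is large.

Proposition~\ref{prop.deform} and Theorem~\ref{thm.spec.eq} now give homomorphisms $\rho':\pi\to G(k)$ whose images $\Ga$ in $G_{\ad}(k)$ are of type $G$ and of unbounded order.

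\smallskip
{\bf Step 4:} The branching indices.

The inertia group $\langle x\rangle$ has order $r$ and meets $\pi_Y$ trivially. So each $\Ind\,\xi_i$ restricts to a multiple of its regular representation. Consequently, in the natural module of $G$, every $r$-th root of unity is an eigenvalue of $\bar\rho(x)$. Since $a\ge1$, the eigenvalue $1$ has strictly larger multiplicity than any other.

The element $\rho(x)$ has order prime to $p$ and reduces to $\bar\rho(x)$, so it has the same eigenvalues. By Theorem~\ref{thm.spec.eq}, so does $\rho'(x)$. In particular, no non-trivial power of $\rho'(x)$ is a scalar, and the image of $x$ in $\Ga$ has order $r$.

The same applies to $y$ and $z$. Hence $\Ga$ is the group of a triangle curve of type $(r,s,t)$.

\smallskip
{\bf Step 5:} Simplicity.

We have $\Sigma\le\Ga\le G_{\ad}^F$ for a Frobenius map $F$, with $\Sigma$ simple. If $G$ is orthogonal, then $G_{\ad}^F/\Sigma$ is a $2$-group. The group $\pi$ has no quotient of order two unless at least two of $r,s,t$ are even. Outside that case, $\Ga=\Sigma$.

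Let $G$ be $\SL_n$ or $\Sp_{2n}$. Then $F$ lifts to $G$, and $F(\rho'(x))=c\,\rho'(x)$ for a scalar $c$. As the rank is large, $F$ is a composite of an inner automorphism, a field automorphism and, for $\SL_n$, possibly the transpose inverse. So $F$ preserves the multiplicity of the eigenvalue $1$, and Step 4 forces $c=1$. The same holds for $y$ and $z$. Hence $\rho'(\pi)\subset G^F$. The image of $G^F$ in $G_{\ad}(k)$ is $\Sigma$, so $\Ga=\Sigma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.hurwitz}]
For $p\nmid42$ we may take for $Y$ the Klein quartic, with $|H|=168$. The bound \eqref{eq.n0} becomes $n\ge57120$. The simple groups of type $\Sp_{2n}$ are the groups $\PSp_{2n}(q)$, and those of type $\SL_n$ are the groups $\PSL_n(q)$ and $\PSU_n(q)$. The last assertion is Grothendieck's lifting theorem for tame covers \cite[Exp.~XIII]{SGA1}.
\end{proof}

\subsubsection{A Conjecture on Beauville Surfaces in Characteristic $p$}\label{sect.conj}

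The field of definition of $\rho'$ is determined by the degree of the point $s$ in Step 4 of the proof of Theorem~\ref{thm.spec.eq}, and Theorem~\ref{thm.Hr} says nothing about this degree. Theorem~\ref{thm.triangle} nevertheless suggests that the conjecture of Garion and Penegini \cite{GP} survives reduction modulo $p$.

\begin{conj}
Let $(r_1,s_1,t_1)$ and $(r_2,s_2,t_2)$ be hyperbolic types prime to $p$. Every finite simple classical group $\Ga$ of characteristic $p$ and of sufficiently large rank is the group of triangle curves $C_1$ and $C_2$ over $k$, of these two types, such that $\Ga$ acts freely on $C_1\times C_2$.
\end{conj}

If $r_1s_1t_1$ and $r_2s_2t_2$ are coprime, the action on the product is automatically free. In that case, any group which Theorem~\ref{thm.triangle} produces for both types gives a Beauville surface in characteristic $p$.

\end{document}
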